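\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\E}{\mathbb E}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\vv}{\operatorname{v}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Tur\'an number of cancellative $5$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $r$-graph is \emph{cancellative} if no edge contains the symmetric difference of two other edges. In 1974 Bollob\'as conjectured that the balanced complete $r$-partite $r$-graph is a largest cancellative $r$-graph on $n$ vertices, and proved this for $r=3$. Sidorenko settled the case $r=4$ in 1987, and Shearer showed that the conjecture fails for large $r$.

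We prove the conjecture for $r=5$ and every $n$, and show that the extremal graph is unique. For large $n$ the same conclusion, together with a sharp stability estimate, holds when only two $5$-graphs with three edges are forbidden.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{$r$-graph} $\mc F$ is a family of $r$-subsets, called edges, of a finite set $V(\mc F)$. We write $\vv(\mc F):=|V(\mc F)|$. For a family $\mf F$ of $r$-graphs, the \emph{Tur\'an number} $\ex(n,\mf F)$ is the largest number of edges in an $r$-graph on $n$ vertices with no subgraph isomorphic to a member of $\mf F$. The limit of $\ex(n,\mf F)/\binom nr$ is the \emph{Tur\'an density} of $\mf F$.

Let $\mf T_r$ consist of the $r$-graphs formed by three distinct edges $A,B,C$ with $A\triangle B\subseteq C$. An $r$-graph containing no member of $\mf T_r$ is \emph{cancellative}. Every $r$-partite $r$-graph is cancellative, so
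\[
\ex(n,\mf T_r)\ \geq\ t_r(n):=\prod_{i=0}^{r-1}\left\lfloor\frac{n+i}{r}\right\rfloor .
\]
For $r=2$ equality holds by Mantel's theorem. Answering a question of Katona, Bollob\'as~\cite{Bol} proved that equality holds for $r=3$, and he proposed the following.

\begin{conjecture}[B. Bollob\'as, \cite{Bol}]\label{conj}
For all $n\geq r\geq4$ we have $\ex(n,\mf T_r)=t_r(n)$.
\end{conjecture}

Frankl and F\"uredi~\cite{FF84} verified the conjecture for $n\leq 2r$, and Sidorenko~\cite{Sid} proved it for $r=4$. Shearer~\cite{She} showed that it is false in general. His construction is usually quoted for $r\geq10$, but with other parameters it gives counterexamples for all $r\geq8$; see Remark~\ref{rem:shearer}. For large $r$ much denser examples were found by Tolhuizen~\cite{Tol}. We refer to~\cite{LSZ} for a recent account. To our knowledge, even the Tur\'an density of $\mf T_r$ has not been determined for any $r\geq 5$.

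For $r=3,4$ a single member of $\mf T_r$ is responsible for the answer. This is the \emph{generalized triangle} $\mc T_r$, whose edges are $\{1,\dots,r\}$, $\{1,\dots,r-1,r+1\}$ and $\{r,\dots,2r-1\}$. Indeed, $\ex(n,\mc T_r)=t_r(n)$ for large $n$, by theorems of Frankl and F\"uredi~\cite{FF83} for $r=3$ and of Pikhurko~\cite{Pik} for $r=4$. This breaks down at $r=5$. Frankl and F\"uredi~\cite{FF89} showed that the Tur\'an density of $\mc T_5$ is $720/11^4\approx0.0492$, which exceeds $5!/5^5=0.0384$. Norin and Yepremyan~\cite{NY} then proved that the large extremal graphs for $\mc T_5$ are blowups of the $(11,5,4)$ Steiner system. More recently, Chao and Yu~\cite{CY}, Liu~\cite{Liu}, and I\v{l}kovi\v{c} and Yan~\cite{IY} obtained analogues of Mantel's theorem in all uniformities. They forbid other triangle-like $r$-graphs, which need not lie in $\mf T_r$, so their results do not apply to cancellative graphs.

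Our main result settles the first open case of Conjecture~\ref{conj}. Let $\mc K(n)$ denote the balanced complete $5$-partite $5$-graph on $n$ vertices.

\begin{theorem}\label{thm:main}
For every $n\geq5$ we have $\ex(n,\mf T_5)=t_5(n)$. Moreover, $\mc K(n)$ is the only extremal graph.
\end{theorem}

For large $n$ it is enough to forbid one graph in addition to the generalized triangle. Let
\[
\mc T_5=\{12345,\,12346,\,56789\},\qquad \mc T_5':=\{12345,\,12367,\,45678\}.
\]
Let $d(\mc F)$ be the minimum of $|\mc F\triangle\mc B|$ over all complete $5$-partite $5$-graphs $\mc B$ on $V(\mc F)$.

\begin{theorem}\label{thm:two}
There exist $\alpha>0$ and $n_0$ such that every $\{\mc T_5,\mc T_5'\}$-free $5$-graph $\mc F$ on $n\geq n_0$ vertices satisfies
\begin{equation}\label{eq:stable}
|\mc F|\leq t_5(n)-\alpha\, d(\mc F).
\end{equation}
In particular, $\ex(n,\{\mc T_5,\mc T_5'\})=t_5(n)$ for $n\geq n_0$, and $\mc K(n)$ is the only extremal graph.
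\end{theorem}

The proof of Theorem~\ref{thm:main} is self-contained and involves no computer search. It does not extend to $r=6,7$, which are the two uniformities in which Conjecture~\ref{conj} remains open. We now describe its main steps.

We begin, in Section~\ref{sec:prelim}, with the symmetrization used in~\cite{Sid,FF89}. It reduces the problem to blowups of cancellative graphs in which every $4$-set lies in at most one edge. Counting $4$-sets, as in those papers, disposes of such graphs on at least $20$ vertices. The difficulty lies in the smaller ones, whose vertices may carry arbitrary weights.

Next, in Section~\ref{sec:small}, we show that these graphs have few edges on any set of at most $11$ vertices.

The core of the argument is Section~\ref{sec:critical}. There we prove that every \emph{local} maximum of the Lagrangian function whose support covers pairs, other than a single edge, falls short of $5^{-5}$ by a definite amount. When all weights are small, we transfer the bounds of Section~\ref{sec:small} to the weighted setting by random sampling. When some weight is large, we combine the Cauchy--Schwarz inequality with the second-order optimality condition.

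In Section~\ref{sec:weighted} a connectedness argument turns this gap into a stability statement for all weightings. The gap is just wide enough to absorb the difference between $t_5(n)$ and $(n/5)^5$ when $n\geq16$. Section~\ref{sec:final} deals with the smaller values of $n$ and completes the proofs. For Theorem~\ref{thm:two} we also use the stability results of~\cite{NY}.

\section{Notation and Preliminary Results}\label{sec:prelim}

\subsection{Notation}
From now on a \emph{graph} is a $5$-graph, and $t(n):=t_5(n)$. The \emph{link} of a set $I\subseteq V(\mc F)$ is $L(I):=\{A\setminus I: I\subseteq A\in\mc F\}$. The set $I$ is \emph{covered} if it lies in an edge. A graph \emph{covers pairs} if every pair of its vertices is covered. Following~\cite{NY}, we call a graph \emph{thin} if every $4$-set lies in at most one edge.

Two consequences of the definitions will be used throughout. First, a cancellative graph which covers pairs is thin. Second, if $A$ is an edge of a cancellative graph, then
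\begin{equation}\label{eq:inj}
\text{every edge $B$ is determined by $B\setminus A$.}
\end{equation}

A \emph{blowup} of $\mc F$ is obtained by replacing the vertices by disjoint sets, called \emph{classes}, and each edge by all transversals of its five classes. Blowups of cancellative graphs are cancellative. Indeed, suppose that $A\triangle B\subseteq C$ in the blowup, with $A\neq B$. As $C$ meets each class at most once, $A$ and $B$ agree in every class which they both meet. Hence they come from distinct edges of $\mc F$, whose symmetric difference lies in the edge that $C$ comes from.

\subsection{Weighted graphs}
A \emph{weighting} of $\mc F$ is a vector $x=(x_v)_{v\in V(\mc F)}$ of non-negative reals with sum $1$. For $I\subseteq V(\mc F)$ let
\[
x(I):=\sum_{v\in I}x_v,\qquad x^I:=\prod_{v\in I}x_v,\qquad w(I):=\sum_{J\in L(I)}x^J .
\]
The \emph{Lagrangian function} of $\mc F$ is $\lambda=\lambda(x):=w(\emptyset)=\sum_{A\in\mc F}x^A$. We mostly use the normalization $\rho=\rho(x):=120\lambda(x)$, so that the uniform weighting of a single edge has $\rho=0.0384$. Double counting gives
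\begin{equation}\label{eq:double}
\sum_{|J|=j,\ J\cap I=\emptyset}x^Jw(I\cup J)=\binom{5-|I|}{j}w(I).
\end{equation}

We write $e_k:=\sum_{|I|=k}x^I$, $p_k:=\sum_v x_v^k$, $p:=p_2$ and $\tau:=\max_v x_v$. Then
\begin{equation}\label{eq:power}
\begin{gathered}
2e_2=1-p,\qquad 6e_3=1-3p+2p_3,\\
24e_4=1-6p+3p^2+8p_3-6p_4 .
\end{gathered}
\end{equation}
Suppose that $\vv(\mc F)\leq N$, and extend $x$ by zeros to $N$ coordinates. By Newton's inequalities the sequence $E_k:=N^ke_k/\binom Nk$ is log-concave. Since $E_0=E_1=1$, we have $E_2\leq1$ and $E_k\leq E_2^{k-1}$ for $2\leq k\leq N$. That is,
\begin{equation}\label{eq:newton}
e_k\leq\binom Nk\frac{\beta^{k-1}}{N^k},\qquad\text{where }\ \beta:=\frac{N(1-p)}{N-1}\leq1 .
\end{equation}

\subsection{Symmetrization}
The following is the usual symmetrization argument (see~\cite{Sid}), arranged so that it also accounts for uniqueness.

\begin{lem}\label{lem:sym}
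Suppose that Theorem~\ref{thm:main} fails for some $n\geq5$. Then there is a cancellative graph $\mc S$ covering pairs, with $\vv(\mc S)\geq6$, which has a blowup with non-empty classes, $n$ vertices and at least $t(n)$ edges.
\end{lem}

\begin{proof}
We first observe that if $\mc H$ is cancellative and $\mc H-v$ is complete $5$-partite with non-empty parts, then $\mc H$ is $5$-partite. Two vertices of one part form the symmetric difference of two edges, so each $Q\in L(v)$ meets four different parts. Suppose that $Q,Q'\in L(v)$ miss different parts, and let $u\in Q'$ lie in the part missed by $Q$. Then the symmetric difference of the edges $Q\cup\{u\}$ and $Q\cup\{v\}$ lies in $Q'\cup\{v\}$, which is impossible. So all members of $L(v)$ miss the same part, and $v$ can be added to it.

Call two vertices \emph{twins} if they have the same link. By assumption there is an extremal cancellative graph $\mc H$ on $n$ vertices which is not isomorphic to $\mc K(n)$. Choose one with as many pairs of twins as possible.

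Suppose that $\{u,v\}$ is not covered and that $u,v$ are not twins. Replacing either vertex by a copy of the other preserves cancellativity, so $u$ and $v$ have the same degree. We may assume that $u$ has at least as many twins as $v$. Replacing $v$ by a copy of $u$ gives an extremal graph with more pairs of twins, which must be $\mc K(n)$. By the observation above, $\mc H$ is $5$-partite. As $|\mc H|\geq t(n)$, it is isomorphic to $\mc K(n)$, a contradiction.

Thus the uncovered pairs are exactly the pairs of twins. So $\mc H$ is a blowup of an induced subgraph $\mc S$ which covers pairs. Since $\mc H$ is not $5$-partite, $\vv(\mc S)\geq6$.
\end{proof}

\section{Small thin cancellative graphs}\label{sec:small}

Let $f(k)$ be the largest number of edges in a thin cancellative graph on $k$ vertices, and let $\kappa:=31/462$.

\begin{lem}\label{lem:small}
We have
\[
f(5)=f(6)=1,\quad f(7)\leq2,\quad f(8)\leq4,\quad f(9)\leq9,\quad f(10)\leq17,
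\]
and $f(k)\leq\kappa\binom k5$ for all $k\geq11$. Moreover, a cancellative graph which covers pairs cannot have exactly $6$, $7$ or $8$ vertices.
\end{lem}

\begin{proof}
Given a thin cancellative graph on $k$ vertices, call the complements of its edges \emph{blocks}. Blocks have size $k-5$, and by thinness two of them share at most $k-7$ vertices. In particular $f(5)=f(6)=1$. A set of $j$ vertices lies in at most $f(k-j)$ blocks. Taking $j=1$ gives
\begin{equation}\label{eq:average}
f(k)\leq\frac{k}{k-5}f(k-1),
\end{equation}
so $f(k)/\binom k5$ is non-increasing. By~\eqref{eq:inj}, distinct blocks have distinct intersections with any given block. In particular,
\begin{equation}\label{eq:disjoint}
\text{every block is disjoint from at most one other block.}
\end{equation}

For $k=7$ the blocks are pairwise disjoint, so $f(7)\leq2$.

Suppose that $k=8$ and that there are exactly five blocks. By~\eqref{eq:disjoint} each block meets at least three others, while each of its three vertices lies in at most one other block. Hence every vertex lies in zero or two blocks. This is impossible, since the sizes of the blocks add up to $15$. Deleting edges preserves our hypotheses, so $f(8)\leq4$. Now~\eqref{eq:average} gives $f(9)\leq9$ and $f(10)\leq18$.

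Suppose that $k=10$ and that there are $18$ blocks. On average a vertex lies in $9$ blocks and a pair lies in $4$. As $f(9)\leq9$ and $f(8)\leq4$, these values are exact for every vertex and every pair. Fix a block $Z$. For $0\leq i\leq3$ let $a_i$ be the number of blocks meeting $Z$ in exactly $i$ vertices. Then
\[
\sum_i a_i=17,\qquad\sum_i ia_i=5\cdot 8,\qquad\sum_i\binom i2a_i=10\cdot3 .
\]
Therefore
\[
6a_0+2a_1=\sum_i(i-2)(i-3)a_i=60-160+102=2 .
\]
It follows that $(a_0,a_1,a_2,a_3)=(0,1,9,7)$. So three of the ten triples in $Z$ do not occur as the intersection of $Z$ with a block. Their complements in $Z$ cannot be pairwise disjoint, so two of these triples share a pair $P$. A block containing $P$ must then meet $Z$ in $P$, in the one remaining triple through $P$, or in $Z$ itself. Thus $P$ lies in at most three blocks, a contradiction.

Hence $f(10)\leq17$, and $f(11)\leq\lfloor 11\cdot17/6\rfloor=31=\kappa\binom{11}5$. The bound for larger $k$ follows by monotonicity.

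Finally, let $6\leq k\leq8$. There are at most four blocks, and by~\eqref{eq:disjoint} they can be split into at most two groups, each consisting of one block or of two intersecting blocks. So some pair of vertices meets every block, and this pair is not covered.
\end{proof}

\section{Local maxima of the Lagrangian}\label{sec:critical}

We say that $(\mc S,x)$ is \emph{critical} if $\mc S$ is a cancellative graph with at least one edge which covers pairs, all weights $x_v$ are positive, and $x$ is a local maximum of $\lambda$ on the simplex of weightings of $\mc S$. The goal of this section is the following gap theorem.

\begin{theorem}\label{thm:gap}
Let $(\mc S,x)$ be critical, and let $m:=\vv(\mc S)\geq6$. Then $\rho<0.0372$. If $m\neq18$, then $\rho<0.0365$.
\end{theorem}

For the rest of the section we fix such a pair $(\mc S,x)$. The graph $\mc S$ is thin, and $m\geq9$ by Lemma~\ref{lem:small}. Let $A$ be a random edge, chosen with probability $x^A/\lambda$. Then $\Pr[I\subseteq A]=x^Iw(I)/\lambda$ for every set $I$.

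We first record the optimality conditions. The first-order condition is standard; see~\cite{FR}.

\begin{lem}\label{lem:opt}
We have $w(v)=5\lambda$ for every vertex $v$, and $p\leq\tau\leq1/5$. Moreover,
\[
\E[x(A)]=5p,\qquad \E[x(A)^2]\leq20p^2+5p_3 .
\]
\end{lem}

\begin{proof}
The partial derivatives $\partial\lambda/\partial x_v=w(v)$ are all equal, and $\sum_vx_vw(v)=5\lambda$. So $w(v)=5\lambda$ and $\Pr[v\in A]=5x_v$. This gives $p\leq\tau\leq1/5$ and $\E[x(A)]=5p$.

The vector $y_v:=x_v(x_v-p)$ has sum zero, so the second derivative of $\lambda$ in the direction $y$ is non-positive. Summing over ordered pairs, this says that
\[
0\geq\frac1\lambda\sum_{u\neq v}w(\{u,v\})y_uy_v=\E\sum_{u,v\in A,\ u\neq v}(x_u-p)(x_v-p).
\]
Hence $\E[(x(A)-5p)^2]\leq\E\sum_{v\in A}(x_v-p)^2=5(p_3-p^2)$, which is the last assertion.
\end{proof}

We now prove four inequalities. The first deals with large $m$. Its first part is the count of $4$-sets used in~\cite{Sid,FF89}. The second part also takes into account the $4$-sets which cancellativity forces to be uncovered.

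\begin{lem}\label{lem:shadow}
We have $m\rho\leq24e_4$ and $(m+1)\rho\leq24e_4+2p^2$.
\end{lem}

\begin{proof}
Let $\mc U$ be the family of uncovered $4$-sets, and let $\sigma:=\sum_{Q\in\mc U}x^Q$. By thinness the links of the vertices partition the covered $4$-sets, so
\begin{equation}\label{eq:partition}
5m\lambda=\sum_vw(v)=e_4-\sigma .
\end{equation}
This gives the first inequality.

Let $P$ be a pair and let $T\in L(P)$. If $P'\in L(T)$ and $P'\neq P$, then $P'$ is disjoint from $P$ by thinness, and $P\cup P'\in\mc U$ by cancellativity. Hence
\[
\sum_{P\subseteq Q\in\mc U}x^Q\geq x^P\bigl(w(T)-x^P\bigr).
\]
Note that $w(P)>0$. Averaging over $T\in L(P)$ with weights $x^T/w(P)$, and then summing over $P$, we obtain
\begin{equation}\label{eq:uncovered}
6\sigma\geq\sum_P\sum_{T\in L(P)}x^Px^T\,\frac{w(T)}{w(P)}-\frac{p^2}2 .
\end{equation}

Order the vertices of the random edge $A$ uniformly at random as $v_1,\dots,v_5$. Put $T:=\{v_1,v_2,v_3\}$, $P:=\{v_4,v_5\}$ and $P_0:=\{v_1,v_2\}$. The double sum in~\eqref{eq:uncovered} equals $10\lambda\,\E[w(T)/w(P)]$. Given $P_0$, the vertex $v_3$ equals $v\notin P_0$ with probability $x_vw(P_0\cup\{v\})/(3w(P_0))$. Therefore $\E[3w(P_0)/w(T)]\leq1$. The pairs $P$ and $P_0$ have the same distribution, so two applications of Jensen's inequality give
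\[
\log\E\frac{w(T)}{3w(P)}\geq\E\log\frac{w(T)}{3w(P)}=-\E\log\frac{3w(P_0)}{w(T)}\geq0 .
\]
Thus $6\sigma\geq30\lambda-p^2/2$. Together with~\eqref{eq:partition} this yields the second inequality.
\end{proof}

The next lemma is effective when all weights are small. It compares $\lambda$ with the number of edges in a random induced subgraph.

\begin{lem}\label{lem:sample}
If $m\leq17$ and $\tau\leq0.14$, then
\[
\rho\leq0.0351\,\beta^4+93\tau^5,\qquad\text{where }\ \beta:=\tfrac{17}{16}(1-p)\leq1 .
\]
\end{lem}

\begin{proof}
Form a random set $R$ by including each vertex $v$ independently with probability $x_v/\tau$. A $5$-set $I$ lies in $R$ with probability $x^I/\tau^5$. Hence
\[
\lambda\leq\tau^5\,\E f(|R|),\qquad e_5=\tau^5\,\E\binom{|R|}5 .
\]
By Lemma~\ref{lem:small}, for $k=5,6,\dots,10$ the difference $f(k)-\kappa\binom k5$ is at most
\[
0.94,\quad0.6,\quad0.6,\quad0.25,\quad0.55,\quad0.1,
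\]
respectively. For all other $k$ it is at most $0$.

The size of $R$ has mean $1/\tau>7.14$ and variance at most $17/4$. The one-sided Chebyshev inequality gives
\[
\Pr[|R|\leq5]\leq\frac{4.25}{4.25+2.14^2}<\frac12 .
\]
Therefore $\lambda-\kappa e_5\leq\frac12(0.94+0.6)\tau^5$, and so $\rho\leq120\kappa e_5+93\tau^5$. It remains to apply~\eqref{eq:newton} with $N=17$, noting that $120\kappa\binom{17}5/17^5<0.0351$.
\end{proof}

The third inequality is a weighted analogue of the Cauchy--Schwarz proof of Mantel's theorem. It is effective when $p$ is large.

\begin{lem}\label{lem:mantel}
We have
\[
10\rho\leq(1-3p+2p_3)(1-11p+40p^2+10p_3),
\]
and both factors on the right are positive.
\end{lem}

\begin{proof}
Fix an edge $A$. Suppose that $T\subseteq A$ is a triple and $P\in L(T)$. By thinness either $P=A\setminus T$ or $P\cap A=\emptyset$. In both cases $P$ determines $T$, in the second case by~\eqref{eq:inj}. The pairs with exactly one vertex in $A$ have total weight $x(A)(1-x(A))$, so
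\[
\sum_{T\subseteq A,\ |T|=3}w(T)\leq e_2-x(A)\bigl(1-x(A)\bigr).
\]
We take expectations over $A$ and use Lemma~\ref{lem:opt} to get
\[
\frac1\lambda\sum_{|T|=3}x^Tw(T)^2\leq e_2-5p+20p^2+5p_3 .
\]
By~\eqref{eq:double} we have $\sum_{|T|=3}x^Tw(T)=10\lambda$. So the left side is at least $100\lambda/e_3$, by the Cauchy--Schwarz inequality. The lemma now follows from~\eqref{eq:power}.
\end{proof}

The last inequality connects the previous two, by showing that a heavy vertex forces $p$ to be large.

\begin{lem}\label{lem:heavy}
If $\rho\geq0.0365$, then $p\geq0.55\tau+0.008$.
\end{lem}

\begin{proof}
Let $v$ be a vertex of weight $\tau$, and put $s:=1-\tau$ and $q:=p-\tau^2$. Below, $a$ and $b$ range over the vertices other than $v$. The link of a triple is a matching, so the inequality $2x_cx_d\leq x_c^2+x_d^2$ gives $2w(\{v,a,b\})\leq q-x_a^2-x_b^2$. We sum over ordered pairs. By Lemma~\ref{lem:opt} and~\eqref{eq:double},
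\[
\rho=24w(v)=\sum_{a\neq b}2x_ax_bw(\{v,a,b\})\leq q(s^2-q)-2\sum_ax_a^3(s-x_a).
\]
The function $z\mapsto z^2(s-z)$ is convex on $[0,s/3]$, and this interval contains every $x_a$ because $\tau\leq1/5$. Jensen's inequality with weights $x_a/s$ shows that the last sum is at least $q^2-q^3/s^2$. Hence
\[
\rho\leq s^4(z-3z^2+2z^3),\qquad\text{where }\ z:=q/s^2\leq1 .
\]
Since
\[
\frac{13z}{24}+\frac1{54}-(z-3z^2+2z^3)=\Bigl(z-\frac1{12}\Bigr)^2\Bigl(\frac83-2z\Bigr)\geq0,
\]
we get $0.0365\leq\frac{13}{24}s^2q+\frac1{54}s^4$. Equivalently,
\[
p\geq\varphi(\tau):=\tau^2+\frac{24}{13}\left(\frac{0.0365}{(1-\tau)^2}-\frac{(1-\tau)^2}{54}\right).
\]
The function $\varphi$ is convex on $[0,1/5]$, with $\varphi(0.14)>0.0854$ and $0.55<\varphi'(0.14)<0.551$. Using the tangent at $0.14$ we conclude that
\[
\varphi(\tau)\geq0.0854+0.55(\tau-0.14)-0.001\cdot0.14\geq0.55\tau+0.008 .\qedhere
\]
\end{proof}

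\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We distinguish three cases.

\smallskip
\noindent\emph{Case 1: $m\geq18$.} By Lemma~\ref{lem:shadow} and~\eqref{eq:newton} with $N=m$,
\[
\rho\leq\frac{(m-1)(m-2)(m-3)}{m^4}.
\]
The right side is decreasing for $m\geq20$, and it is less than $0.0364$ at $m=20$.

Now let $m\in\{18,19\}$. We use the second part of Lemma~\ref{lem:shadow}, and~\eqref{eq:newton} with $\beta^3\leq\beta$, to get
\[
(m+1)\rho\leq\frac{(m-2)(m-3)}{m^2}(1-p)+2p^2 .
\]
The right side is convex in $p$, and $1/m\leq p\leq1/5$. At $p=1/5$ it is less than $0.69$. At $p=1/m$ it is less than $0.706$ for $m=18$, and less than $0.72$ for $m=19$. Hence $\rho<0.706/19<0.0372$ if $m=18$, and $\rho<0.036$ if $m=19$.

\smallskip
In the remaining cases $9\leq m\leq17$. We suppose for a contradiction that $\rho\geq0.0365$, so that Lemma~\ref{lem:heavy} applies.

\smallskip
\noindent\emph{Case 2: $m\leq17$ and $\tau\leq0.14$.} If $\tau\leq0.1$, then Lemma~\ref{lem:sample} gives $\rho\leq0.0351+0.00093<0.0361$. If $0.1\leq\tau\leq0.14$, then Lemmas~\ref{lem:sample} and~\ref{lem:heavy} give
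\[
\rho\leq0.0351\left(\frac{17}{16}(0.992-0.55\tau)\right)^4+93\tau^5 .
\]
The right side is convex in $\tau$. It is less than $0.0361$ at $\tau=0.1$. At $\tau=0.14$ it is less than $0.0351\cdot0.8934+0.00501<0.0364$. This is a contradiction.

\smallskip
\noindent\emph{Case 3: $m\leq17$ and $\tau>0.14$.} By Lemmas~\ref{lem:opt} and~\ref{lem:heavy} we have $0.085\leq p\leq0.2$ and
\begin{equation}\label{eq:p3}
p_3\leq\tau p\leq\min\left\{\frac{p(p-0.008)}{0.55},\ \frac p5\right\}.
\end{equation}

Suppose that $0.085\leq p\leq0.105$, and substitute the first bound of~\eqref{eq:p3} into Lemma~\ref{lem:mantel}. The first factor is then decreasing on this interval, and equals $0.7688$ at $p=0.085$. The second factor is convex, equals $0.473$ at $p=0.085$, and is less than $0.472$ at $p=0.105$. So $10\rho\leq0.7688\cdot0.473<0.364$.

Suppose that $0.105\leq p\leq0.17$. Substituting the second bound of~\eqref{eq:p3} gives
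\[
10\rho\leq(1-2.6p)(1-9p+40p^2)=1-11.6p+63.4p^2-104p^3 .
\]
This cubic is convex for $p\leq0.2$. Its values at the two endpoints are $0.727\cdot0.496$ and $0.558\cdot0.626$, so $10\rho<0.361$.

Finally, suppose that $0.17\leq p\leq0.2$. As $8z-6z^2\leq1.36$ on $[0,1/5]$, we have $8p_3-6p_4\leq1.36p$. By Lemma~\ref{lem:shadow} and~\eqref{eq:power},
\[
9\rho\leq24e_4\leq1-4.64p+3p^2<0.3 .
\]
In all three ranges $\rho<0.0365$, a contradiction.
\end{proof}

\section{Weighted stability from local maxima}\label{sec:weighted}

We now pass from local maxima to arbitrary weightings, and show that a dense weighting is concentrated on one edge.

\begin{theorem}\label{thm:weighted}
Let $x$ be a weighting of a thin cancellative graph $\mc S$. Suppose that either $\rho(x)>0.0372$, or $\rho(x)>0.0365$ and $\vv(\mc S)\leq17$. Then some edge $A\in\mc S$ satisfies
\[
\rho(x)\leq0.0384\,x(A).
\]
\end{theorem}

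We first prove the inequality near an edge, and then use continuity to show that $x$ cannot be far from every edge. The idea of deducing global from local stability by continuity is taken from~\cite[Section~5]{NY}. Here we apply it to a whole component of a superlevel set of $\rho$.

\begin{lem}\label{lem:near}
Let $x$ be a weighting of a thin cancellative graph, and let $A$ be an edge with $x(A)\geq0.95$. Then $\rho(x)\leq0.0384\,x(A)$.
\end{lem}

\begin{proof}
Let $y:=1-x(A)\leq1/20$. Every edge $B\neq A$ has $j:=|B\setminus A|\geq2$, and is determined by $B\setminus A$. The $j$-sets outside $A$ have total weight at most $y^j/j!$. By the inequality of arithmetic and geometric means, $x^{B\cap A}$ is at most $1/27$ if $j=2$, and at most $1/4$ if $j=3$. Therefore
\[
\lambda(x)\leq\frac{(1-y)^5}{5^5}+\frac{y^2}{54}+\frac{y^3}{24}+\frac{y^4}{24}+\frac{y^5}{120}\leq\frac{1-5y+10y^2}{5^5}+0.021y^2 .
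\]
Hence $5^5\lambda(x)\leq1-5y+76y^2\leq1-y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $c:=0.0365$ if $\vv(\mc S)\leq17$, and $c:=0.0372$ otherwise. Then $\rho(x)>c$. Consider the set of weightings of $\mc S$ with $\rho\geq c$, and let $K$ be its connected component containing $x$. The set $K$ is compact. Choose $z\in K$ which maximizes $\rho$ on $K$ and, subject to this, has support $W$ as small as possible. Since $\rho(z)>c$, all weightings close to $z$ lie in $K$. So $z$ is a local maximum of $\rho$.

We claim that the induced subgraph $\mc S[W]$ covers pairs. Suppose that none of its edges contains $u,v\in W$. Then $\rho$ is affine along the segment obtained from $z$ by moving weight between $u$ and $v$. It has a local maximum at the interior point $z$, so it is constant on this segment. An endpoint of the segment is then a maximizer in $K$ with smaller support, a contradiction.

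Thus $(\mc S[W],z)$ is critical. As $\rho(z)>c$, Theorem~\ref{thm:gap} shows that $|W|=5$, so $A:=W$ is an edge and $z(A)=1$. By Lemma~\ref{lem:near}, a weighting which gives $A$ total weight exactly $0.95$ has $\rho\leq0.03648<c$, and so does not lie in $K$. Since $K$ is connected, $x(A)>0.95$. Applying Lemma~\ref{lem:near} to $x$ completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:two}}\label{sec:final}

We need to know how much is lost by rounding the part sizes. Let $\theta_n:=120\,t(n)/n^5$.

\begin{lem}\label{lem:round}
For $n\geq16$ we have $\theta_n\geq0.0384(1-16/n^2)$ and $\theta_n>0.0365$. For $n\geq19$ we have $\theta_n>0.0372$.
\end{lem}

\begin{proof}
Let $j\in\{0,\dots,4\}$ be the residue of $n$ modulo $5$, and let $z:=1/n$. Then $\theta_n/0.0384=(1+(5-j)z)^j(1-jz)^{5-j}$. This equals $1$ for $j=0$, and otherwise it equals
\[
\begin{cases}
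1-10z^2\pm20z^3-15z^4\pm4z^5&\text{for }j=1,4,\\
1-15z^2\pm10z^3+60z^4\mp72z^5&\text{for }j=2,3.
\end{cases}
\]
Each expression is at least $1-16z^2$ when $z\leq1/16$. This proves the first assertion, which implies that $\theta_n>0.0372$ for $n\geq23$. The remaining values are as follows.
\[
\begin{array}{c|ccccccc}
n&16&17&18&19&20&21&22\\ \hline
t(n)&324&432&576&768&1024&1280&1600\\
\lfloor10^5\theta_n\rfloor&3707&3651&3657&3721&3840&3760&3725
\end{array}
\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails for $n$. Let $\mc S$ and its blowup $\mc H$ be given by Lemma~\ref{lem:sym}, so that $|\mc H|\geq t(n)$. The graph $\mc S$ is thin, and $m:=\vv(\mc S)$ satisfies $9\leq m\leq n$ by Lemma~\ref{lem:small}.

Suppose first that $n\leq15$. For an $8$-set $W\subseteq V(\mc H)$, let $h(W)$ be the number of edges of $\mc H$ inside $W$. If $W$ meets $8$, $7$ or $6$ classes, then $h(W)$ is at most $f(8)$, $2f(7)$ or $4f(6)$, respectively. In each of these cases $h(W)\leq4$. If $W$ meets five classes, then $h(W)\leq8$.

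An edge of $\mc H$ lies in $\binom{n-5}3$ sets $W$. Its five classes contain at most $n-4$ vertices, so at most $\binom{n-9}3$ of these sets meet only five classes. Hence
\[
\binom n8\geq\sum_{A\in\mc H}\ \sum_{W\supseteq A}\frac1{h(W)}\geq|\mc H|\left(\frac14\binom{n-5}3-\frac18\binom{n-9}3\right).
\]
This gives the following bounds, each of which contradicts $|\mc H|\geq t(n)$.
\[
\begin{array}{c|ccccccc}
n&9&10&11&12&13&14&15\\ \hline
\text{upper bound on }|\mc H|&9&18&33&57&95&152&234\\
t(n)&16&32&48&72&108&162&243
\end{array}
\]

Thus $n\geq16$. If $m=n=18$, then $\mc H=\mc S$ and $|\mc H|\leq\kappa\binom{18}5<575<t(18)$, again a contradiction. So either $n\geq19$ or $m\leq17$.

Weight each vertex of $\mc S$ by the size of its class divided by $n$. The resulting weighting $x$ has $\rho(x)=120|\mc H|/n^5\geq\theta_n$. By Lemma~\ref{lem:round}, Theorem~\ref{thm:weighted} applies and yields an edge $A$ with $\rho(x)\leq0.0384\,x(A)$. At least four vertices of $\mc S$ lie outside $A$, so $x(A)\leq1-4/n$. Therefore
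\[
1-\frac{16}{n^2}\leq\frac{\theta_n}{0.0384}\leq1-\frac4n,
\]
which is false for $n\geq16$.
\end{proof}

It remains to deduce Theorem~\ref{thm:two}. Call a family $\mf F$ of graphs \emph{stable} if there are $\alpha>0$ and $n_0$ such that~\eqref{eq:stable} holds for every $\mc F\in\mf F$ on $n\geq n_0$ vertices. Call it \emph{locally stable} if, for some $\eps>0$, the subfamily of graphs with $d(\mc F)\leq\eps\vv(\mc F)^5$ is stable.

We use two results of~\cite{NY}, specialized to the case where the Steiner system is a single edge. In the terminology of that paper, this is a balanced $(5,5,4)$ system. Part~(a) combines their Theorems~3.1 and~7.1, and part~(b) follows from their Theorem~5.1.

\begin{theorem}[S. Norin, L. Yepremyan, \cite{NY}]\label{thm:NY}
\leavevmode
\begin{itemize}
\item[(a)] The family of $\mc T_5$-free graphs is locally stable.
\item[(b)] Let $\mf F$ be a locally stable family which is closed under taking blowups and deleting vertices. Suppose that for every $\eps>0$ there is $\delta>0$ with the following property: if $\mc S\in\mf F$ covers pairs and $x$ is a weighting of $\mc S$ with $\lambda(x)\geq5^{-5}-\delta$, then some complete $5$-partite graph $\mc B$ on $V(\mc S)$ satisfies $\sum_{I\in\mc S\triangle\mc B}x^I\leq\eps$. Then $\mf F$ is stable.
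\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We first show that the family of cancellative graphs is stable. It is closed under taking blowups and deleting vertices, and it is locally stable by Theorem~\ref{thm:NY}(a). Let $\mc S$ and $x$ be as in part~(b), with $\delta$ small. By Theorem~\ref{thm:weighted} some edge $A$ has $x(A)\geq1-5^5\delta$. Let $\mc B$ be any complete $5$-partite graph on $V(\mc S)$ with $A\in\mc B$. Every member of $\mc S\triangle\mc B$ has a vertex outside $A$, so
\[
\sum_{I\in\mc S\triangle\mc B}x^I\leq1-x(A)\leq5^5\delta .
\]
Hence Theorem~\ref{thm:NY}(b) applies.

We finish as in~\cite[Section~8]{NY}. Choose $\alpha,\eps>0$ such that, for large $n$, inequality~\eqref{eq:stable} holds for all cancellative graphs, and for all $\mc T_5$-free graphs with $d(\mc F)\leq\eps n^5$. Let $\mc F$ be a $\{\mc T_5,\mc T_5'\}$-free graph on $n$ vertices. We may assume that $d(\mc F)>\eps n^5$.

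Consider $\mc G=\{A,B,C\}\in\mf T_5$, where $A\triangle B\subseteq C$. Then $|A\triangle B|$ is $2$ or $4$. Replacing, in the edge $C$ only, the vertices outside $A\triangle B$ by new copies of themselves produces $\mc T_5$ or $\mc T_5'$, respectively. So $\mc F$ does not contain the blowup of $\mc G$ with classes of size two. By a theorem of Erd\H os~\cite{Erd}, it follows that $\mc F$ has $o(n^{\vv(\mc G)})$ copies of $\mc G$. The hypergraph removal lemma~\cite{Gow,RS} states that all these copies can then be destroyed by deleting $o(n^5)$ edges.

As $\mf T_5$ is finite, $\mc F$ has a cancellative spanning subgraph $\mc F'$ with $|\mc F\setminus\mc F'|=o(n^5)$. Consequently, for large $n$,
\begin{align*}
|\mc F|&\leq t(n)-\alpha\,d(\mc F')+o(n^5)\\
&\leq t(n)-\alpha\,d(\mc F)+o(n^5)\leq t(n)-\frac\alpha2\,d(\mc F).
\end{align*}
This proves~\eqref{eq:stable} with $\alpha/2$ in place of $\alpha$. If $|\mc F|\geq t(n)$, then $d(\mc F)=0$, and so $\mc F$ is isomorphic to $\mc K(n)$.
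\end{proof}

\begin{remark}\label{rem:shearer}
For completeness we check that Conjecture~\ref{conj} fails for every $r\geq8$. The construction is Shearer's~\cite{She}, taken with rows of length five, and we claim no novelty for it.

Take $r-2$ disjoint copies of $\mathbb Z_5$, called rows. An edge consists of three elements of one row and one element of each other row, with total sum zero. The symmetric difference of two edges meets every row in an even number of elements. If it is non-empty and lies in an edge, it must therefore consist of two elements of one row, and the sum condition excludes this. So we have a cancellative $r$-graph with $n=5(r-2)$ vertices and $2(r-2)5^{r-3}$ edges.

For $r=8$ this gives $37500$ edges, while $t_8(30)=36864$. For $r\geq9$ the ratio of the number of edges to $(n/r)^r$ is $\frac{2(r-2)}{125}\bigl(\frac r{r-2}\bigr)^r$, which exceeds $1$. Blowups then give counterexamples for all large $n$.
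\end{remark}

\end{document}
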